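\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[A tangent line proof for matrix convexity]{A tangent line proof of the local characterization of matrix convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hein\"avaara proved that a $C^{2n}$ function is matrix convex of order $n$ exactly when a Hankel matrix of its derivatives is positive at every point. We prove both directions straight from the definition, by a matrix version of the fact that a function with non-negative second derivative lies above its tangents. The proof uses neither the theorem of Kraus, on which the earlier proofs rest, nor derivatives of matrix functions. The theorem of Kraus, the characterization without smoothness assumptions, and the Dobsch--Donoghue theorem follow from the same identity.
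\end{abstract}

\subjclass[2010]{Primary 26A51; Secondary 26A48, 47A63}
\keywords{Matrix convex functions, Matrix monotone functions, Hermite interpolation}

\maketitle

\section{Introduction}

Let $(a,b)$ be an open interval, possibly unbounded, and let $H_n(a,b)$ be the convex set of Hermitian $n\times n$ matrices whose eigenvalues lie in it. A function $f:(a,b)\to\R$ is called $n$-convex if
\begin{align*}
f(\theta A+(1-\theta)B)\le \theta f(A)+(1-\theta)f(B)
\end{align*}
for all $A,B\in H_n(a,b)$ and $\theta\in[0,1]$, and $n$-monotone if $A\le B$ implies $f(A)\le f(B)$ for such matrices.\footnote{Positive means positive semi-definite throughout, and $A\le B$ means that $B-A$ is positive. We write $x-A$ for $xI-A$.}

These notions go back to Loewner \cite{Low} and Kraus \cite{Kra}, who described them by means of the divided differences
\begin{align*}
[x,y]_f=\frac{f(x)-f(y)}{x-y},\qquad [x,y,z]_f=\frac{[x,y]_f-[y,z]_f}{x-z}.
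\end{align*}
For $f\in C^2(a,b)$ both extend continuously to coinciding points \cite{Boo}.

\begin{thm}[Kraus]\label{kraus}
Let $n\ge2$. The $n$-convex functions on $(a,b)$ are exactly the $C^2$ functions $f$ for which
\begin{align*}
Kr(\lambda_0,\Lambda,f)=\left([\lambda_i,\lambda_j,\lambda_0]_f\right)_{1\le i,j\le n}
\end{align*}
is positive whenever $\Lambda=(\lambda_i)_{i=1}^n\in(a,b)^n$ and $\lambda_0\in\Lambda$.
\end{thm}

For monotonicity, the work of Dobsch \cite{Dob} and Donoghue \cite{Don} produced a criterion that involves only one point at a time.

\begin{thm}[Dobsch, Donoghue]\label{monotone}
Let $n\ge1$ and $f\in C^{2n-1}(a,b)$. Then $f$ is $n$-monotone if and only if
\begin{align*}
M(t)=M(t,f)=\left(\frac{f^{(i+j-1)}(t)}{(i+j-1)!}\right)_{1\le i,j\le n}\ge0\qquad\text{for all }t\in(a,b).
\end{align*}
\end{thm}

Hansen and Tomiyama \cite{Tom} showed that the analogous condition is necessary for $n$-convexity, and sufficient when $n=2$. The general case was settled by Hein\"avaara \cite{Hei}, and it is the subject of this note.

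\begin{thm}[Hein\"avaara]\label{main}
Let $n\ge1$ and $f\in C^{2n}(a,b)$. Then $f$ is $n$-convex if and only if
\begin{align*}
K(t)=K(t,f)=\left(\frac{f^{(i+j)}(t)}{(i+j)!}\right)_{1\le i,j\le n}\ge0\qquad\text{for all }t\in(a,b).
\end{align*}
\end{thm}

\begin{cor}[Hein\"avaara]\label{local}
A function that is $n$-convex on each of two overlapping open intervals is $n$-convex on their union.
\end{cor}

The proof in \cite{Hei} uses residue calculus to write the Kraus matrix as an integral of matrices $C(t)^TK(t)C(t)$, and then shows that the weight in the integral is non-negative. The simplest proof we know of is Hein\"avaara's later one \cite[Sections 4 and 5]{Hei2}. There the quadratic forms of $Kr$ and $K$ are recognized as divided differences and derivatives of $f|r|^2$, with $r$ a polynomial, so that a mean value theorem connects them. Both proofs leave the passage from divided differences to matrix inequalities to Theorem \ref{kraus}, and the lack of a direct route is pointed out in \cite[Section 5]{Hei2}. Even for smooth $f$, the standard proof of Theorem \ref{kraus} requires differentiating $s\mapsto f(A+sH)$ twice, by the Daleckii--Krein formula, and then isolating one Kraus matrix by a limiting argument; see \cite[Sections 2.3 and 2.4]{Hiai} and \cite[Lemma 2.3]{Franz}.

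We give a direct route, in which these steps do not occur. For $n=1$, Theorem \ref{main} follows from writing $f$ as its tangent line plus a remainder. For general $n$, a matrix $A\in H_n(a,b)$ and a vector $v$, one division with remainder gives
\begin{align*}
f(x)\,vv^*=X+xY+(x-A)W(x)(x-A),
\end{align*}
where the quadratic form of $W(x)$ is an average of quadratic forms of $K$. Testing this identity on the eigenvectors of a second matrix $B$ writes $v^*f(B)v$ as a tangent plus a remainder, and both directions of the theorem can be read off.

Several ingredients are borrowed. The idea of multiplying $f$ by $|r|^2$, and with it Lemma \ref{hankel}, is from \cite{Hei2}. Lemma \ref{division} is the classical remainder formula for Hermite interpolation, and its use at double nodes is familiar from Markov's treatment of Gaussian quadrature. Summing a tangent inequality over eigenvectors is the device in the usual proof of Klein's inequality, and rank-one perturbations of diagonal matrices are the customary test for necessity, as in \cite{Franz}. Our contribution is the derivation of Theorem \ref{tangent} and its use in place of Theorem \ref{kraus}.

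The proof of Theorem \ref{main} is self-contained and ends at the beginning of Section \ref{sec_char}. We then remove the smoothness assumption, recovering the complete characterization of \cite{Hei} and Theorem \ref{kraus} with it. Section \ref{sec_mon} deduces Theorem \ref{monotone}.

\section{Matrix convex functions}

\subsection{Tangent representation}\label{sec_tan}

We first recall how to divide a differentiable function by a polynomial.

\begin{lem}\label{division}
Let $d$ be a monic polynomial of degree $m$ with all its roots in $(a,b)$, and let $G$ be a matrix-valued $C^m$ function on $(a,b)$. There are a unique matrix polynomial $P$ of degree less than $m$ and a unique continuous function $W$ with $G=P+dW$. Moreover,
\begin{align*}
W(x)=\frac1{m!}\int G^{(m)}\,\mathrm{d}\nu_x,
\end{align*}
where $\nu_x$ is a probability measure on the convex hull of $x$ and the roots of $d$.
\end{lem}

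\begin{proof}
For $m=0$ take $P=0$ and $W=G$. For $m\ge1$ write $d(x)=(x-\lambda)d_1(x)$ and
\begin{align*}
G(x)=G(\lambda)+(x-\lambda)G_1(x),\qquad G_1(x)=\int_0^1G'(\lambda+s(x-\lambda))\,\mathrm{d}s.
\end{align*}
Then $G_1\in C^{m-1}$, and
\begin{align*}
\frac{G_1^{(m-1)}(y)}{(m-1)!}=\int_0^1\frac{G^{(m)}(\lambda+s(y-\lambda))}{m!}\,ms^{m-1}\,\mathrm{d}s
\end{align*}
is an average of $G^{(m)}/m!$ between $\lambda$ and $y$. By induction $G_1=P_1+d_1W$, where $W(x)$ is an average of these averages, and we take $P=G(\lambda)+(x-\lambda)P_1$. For uniqueness, if $P+dW=0$, then $P/d$ has no poles and vanishes at infinity, so $P=0$ and $W=0$.
\end{proof}

Until the end of the proof of Theorem \ref{main}, $f$ is a real $C^{2n}$ function on $(a,b)$. Given $A\in H_n(a,b)$ and $v\in\C^n$, put
\begin{align*}
p(x)=\det(x-A),\qquad q(x)=\adj(x-A)\,v,
\end{align*}
where $\adj$ denotes the adjugate matrix. The entries of the vector $q$ are polynomials of degree less than $n$, and $(x-A)q(x)=p(x)v$. Using Lemma \ref{division}, divide $fqq^*$ by $p^2$:
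\begin{align}\label{Wdef}
f(x)\,q(x)q(x)^*=P(x)+p(x)^2\,W(x),\qquad \deg P<2n.
\end{align}
The function $W=W_{A,v}$ is continuous, and it is Hermitian because
\begin{align}\label{Wavg}
W(x)=\frac1{(2n)!}\int(fqq^*)^{(2n)}\,\mathrm{d}\nu_x.
\end{align}

\begin{thm}\label{tangent}
There are Hermitian matrices $X$ and $Y$, depending on $A$ and $v$, such that
\begin{align}\label{pencil}
f(x)\,vv^*=X+xY+(x-A)W(x)(x-A),\qquad x\in(a,b).
\end{align}
If $B\in H_n(a,b)$ has orthonormal eigenvectors $u_1,\dots,u_n$ with eigenvalues $\mu_1,\dots,\mu_n$, then
\begin{align}\label{taylor}
v^*f(B)v=\ell(B)+\sum_{k=1}^n u_k^*(B-A)W(\mu_k)(B-A)u_k,
\end{align}
where $\ell$ is the affine function $\ell(B)=\tr(X+YB)$. In particular, $v^*f(A)v=\ell(A)$.
\end{thm}

\begin{proof}
Multiply (\ref{Wdef}) by $x-A$ on the left and on the right, and divide by $p(x)^2$. Away from the roots of $p$ this gives
\begin{align}\label{rational}
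f(x)\,vv^*-(x-A)W(x)(x-A)=\frac{(x-A)P(x)(x-A)}{p(x)^2}.
\end{align}
The left side is continuous on $(a,b)$, which contains every root of $p$. Hence the rational function on the right has no poles. It is therefore a polynomial, of degree at most $(2n+1)-2n=1$, and its coefficients are Hermitian since the left side is. This proves (\ref{pencil}).

Now put $x=\mu_k$ in (\ref{pencil}), apply $u_k^*(\,\cdot\,)u_k$, and sum over $k$. Since $(\mu_k-A)u_k=(B-A)u_k$ and $\sum_k f(\mu_k)|u_k^*v|^2=v^*f(B)v$, the result is (\ref{taylor}).
\end{proof}

\subsection{Sign of the remainder}

The Hankel matrix enters through the following observation from \cite{Hei2}.

\begin{lem}\label{hankel}
The matrix $K(t)$ is positive if and only if $(f|r|^2)^{(2n)}(t)\ge0$ for every complex polynomial $r$ of degree less than $n$.
\end{lem}

\begin{proof}
These polynomials are $r(x)=\sum_{i=1}^nc_i(x-t)^{n-i}$ with $c\in\C^n$. For real $x$ we have $|r(x)|^2=\sum_{i,j}\overline{c_i}c_j(x-t)^{2n-i-j}$, so the Taylor coefficient of order $2n$ of $f|r|^2$ at $t$ is $c^*K(t)c$.
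\end{proof}

\begin{lem}\label{sign}
\leavevmode
\begin{enumerate}[(a)]
\item If $K(t)\ge0$ for all $t\in(a,b)$, then $W_{A,v}(x)\ge0$ for all $A$, $v$ and $x$.
\item Otherwise there are an open interval $J\subset(a,b)$, a diagonal matrix $A\in H_n(J)$ and a vector $w$ such that, for $v=(1,\dots,1)^T$, we have $w^*W_{A,v}(x)w<0$ for all $x\in J$.
\end{enumerate}
\end{lem}

\begin{proof}
By (\ref{Wavg}), for any $w\in\C^n$ the number $w^*W(x)w$ is an average of $(f|w^*q|^2)^{(2n)}/(2n)!$ over the convex hull of $x$ and the spectrum of $A$. As $w^*q$ is a polynomial of degree less than $n$, Lemma \ref{hankel} gives (a).

In case (b), Lemma \ref{hankel} and continuity give a polynomial $r$ of degree less than $n$ with $(f|r|^2)^{(2n)}<0$ on an open interval $J$. Let $A=\diag(\lambda_1,\dots,\lambda_n)$ with distinct $\lambda_i\in J$. The entries $q_i(x)=\prod_{j\ne i}(x-\lambda_j)$ of $q$ form a basis of the polynomials of degree less than $n$. So we can choose $w$ with $w^*q=r$, and the average is then negative for every $x\in J$.
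\end{proof}

\subsection{Characterizations of matrix convexity}\label{sec_char}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $K$ is positive everywhere. Let $B_1,B_2\in H_n(a,b)$, $\theta\in[0,1]$ and $v\in\C^n$, and take $A=\theta B_1+(1-\theta)B_2$. By Lemma \ref{sign}(a) the sum in (\ref{taylor}) is non-negative, so
\begin{align*}
v^*f(A)v=\theta\ell(B_1)+(1-\theta)\ell(B_2)\le\theta\,v^*f(B_1)v+(1-\theta)\,v^*f(B_2)v.
\end{align*}
Thus $f$ is $n$-convex.

If $K$ is not positive everywhere, take $J$, $A$, $v$ and $w$ from Lemma \ref{sign}(b). For small $s>0$ the matrices $B_\pm=A\pm sww^*$ lie in $H_n(J)$. For either of them the sum in (\ref{taylor}) is
\begin{align*}
s^2\sum_{k=1}^n|w^*u_k|^2\;w^*W(\mu_k)w<0.
\end{align*}
Hence $v^*f(B_+)v+v^*f(B_-)v<\ell(B_+)+\ell(B_-)=2\,v^*f(A)v$, and $f$ is not $n$-convex.
\end{proof}

To remove the smoothness assumption we use regularization in the usual way \cite{Don}. Fix a smooth $\phi\ge0$ with support in $[-1,1]$ and integral $1$. For continuous $f$, the function $f_\varepsilon(x)=\int f(x-\varepsilon y)\phi(y)\,\mathrm{d}y$ is smooth on $(a+\varepsilon,b-\varepsilon)$. It is an average of translates of $f$ and tends to $f$ as $\varepsilon\to0$, so $f$ is $n$-convex if and only if every $f_\varepsilon$ is.

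\begin{lem}\label{weak}
A function $f:(a,b)\to\R$ is $n$-convex if and only if it is continuous and, for every $c\in\R^n$, the distribution
\begin{align*}
D_cf=\sum_{i,j=1}^nc_ic_j\frac{f^{(i+j)}}{(i+j)!}
\end{align*}
is non-negative.
\end{lem}

\begin{proof}
Testing on scalar matrices shows that an $n$-convex function is convex, hence continuous. For continuous $f$, Theorem \ref{main} says that $f_\varepsilon$ is $n$-convex exactly when $D_c(f_\varepsilon)=(D_cf)_\varepsilon\ge0$ for all $c$. A distribution is non-negative exactly when all its regularizations are.
\end{proof}

Continuity and non-negativity of a distribution are local conditions, so Corollary \ref{local} follows. We also obtain the full characterization of \cite{Hei}. It contains Theorem \ref{kraus}, and the implication (i)$\Rightarrow$(iv) appeared earlier in \cite[Theorem 2.1]{Franz}.

\begin{thm}[Kraus, Franz--Hiai--Ricard, Hein\"avaara]\label{complete}
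For $n\ge2$ and $f:(a,b)\to\R$, the following conditions are equivalent.
\begin{enumerate}[(i)]
\item $f$ is $n$-convex.
\item $f\in C^2(a,b)$, and $Kr(\lambda_0,\Lambda,f)\ge0$ for all $\Lambda\in(a,b)^n$ and $\lambda_0\in\Lambda$.
\item $f\in C^2(a,b)$, and $Kr(\lambda_0,\Lambda,f)\ge0$ for all $\Lambda\in(a,b)^n$ and $\lambda_0\in(a,b)$.
\item $f\in C^{2n-2}(a,b)$, $f^{(2n-2)}$ is convex, and $K(t,f)\ge0$ for almost every $t$.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Leftrightarrow$(iv). We use two standard facts of real analysis. A distribution with non-negative second derivative is a convex function. A convex function is locally Lipschitz, and its distributional second derivative is the sum of its pointwise second derivative, which exists almost everywhere, and a non-negative singular measure.

If (i) holds, Lemma \ref{weak} with $c=(0,\dots,0,1)^T$ shows that the distribution $f^{(2n-2)}$ is a convex function. This function is continuous, so $f\in C^{2n-2}$. We may thus assume the regularity stated in (iv). Then
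\begin{align*}
D_cf=c^TK(t,f)c\,\mathrm{d}t+c_n^2\,\sigma,
\end{align*}
where $\sigma$ is a non-negative singular measure. Hence $D_cf\ge0$ if and only if $c^TK(t,f)c\ge0$ almost everywhere. Positivity of $K(t,f)$ can be tested on the countably many rational vectors $c$, so Lemma \ref{weak} gives the equivalence.

For the other implications we identify $W$. Let $f$ be smooth for the moment, and take $A=\diag(\Lambda)$, with repetitions allowed, and $v=(1,\dots,1)^T$. The $(i,j)$ entry of (\ref{pencil}) and Newton's interpolation formula read
\begin{align*}
f(x)&=X_{ij}+xY_{ij}+(x-\lambda_i)(x-\lambda_j)W_{ij}(x),\\
f(x)&=f(\lambda_i)+(x-\lambda_i)[\lambda_i,\lambda_j]_f+(x-\lambda_i)(x-\lambda_j)[\lambda_i,\lambda_j,x]_f.
\end{align*}
By the uniqueness in Lemma \ref{division},
\begin{align}\label{WisKr}
W(x)=Kr(x,\Lambda,f).
\end{align}
Also, for any $f\in C^2(a,b)$, linearity of divided differences gives
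\begin{align}\label{Kreps}
Kr(\lambda_0,\Lambda,f_\varepsilon)=\int Kr(\lambda_0-\varepsilon y,\Lambda-\varepsilon y,f)\,\phi(y)\,\mathrm{d}y.
\end{align}

(i)$\Rightarrow$(iii). By (iv), $f\in C^2(a,b)$. Theorem \ref{main}, Lemma \ref{sign}(a) and (\ref{WisKr}), applied to $f_\varepsilon$, show that the left side of (\ref{Kreps}) is positive. Let $\varepsilon\to0$.

(iii)$\Rightarrow$(ii) is immediate.

(ii)$\Rightarrow$(i). By (\ref{Kreps}), each $f_\varepsilon$ satisfies (ii). In view of (\ref{WisKr}) with $x=\lambda_1$, case (b) of Lemma \ref{sign} cannot occur for $f_\varepsilon$. By Theorem \ref{main} every $f_\varepsilon$ is $n$-convex, and hence so is $f$.
\end{proof}

\begin{rem}
Together, (\ref{Wavg}) and (\ref{WisKr}) give the integral representation of the Kraus matrix from \cite{Hei}, in the form explained in \cite[Section 6]{Hei2}. The weight is the measure $\nu_x$, which is non-negative by construction.
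\end{rem}

\section{Matrix monotone functions}\label{sec_mon}

\subsection{Representation of the slope}

Convexity was decided by the remainder in (\ref{pencil}), and monotonicity is decided by the slope $Y$. Let $f\in C^{2n}(a,b)$, and keep the notation of Section \ref{sec_tan}.

\begin{lem}\label{slope}
The matrix $Y$ is an average of $(fqq^*)^{(2n-1)}/(2n-1)!$ over the convex hull of the spectrum of $A$.
\end{lem}

\begin{proof}
The right side of (\ref{rational}) equals $X+xY$, so $Y$ is the coefficient of $x^{2n-1}$ in $P$. Write $p(x)^2=(x-\lambda)d(x)$, where $\lambda$ is an eigenvalue of $A$. Then $P-dY$ has degree less than $2n-1$, and
\begin{align*}
fqq^*=(P-dY)+d\cdot\bigl(Y+(x-\lambda)W\bigr).
\end{align*}
This is the division of $fqq^*$ by $d$ from Lemma \ref{division}. Evaluating its quotient at $x=\lambda$ gives the claim.
\end{proof}

\subsection{Characterization of matrix monotonicity}

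\begin{proof}[Proof of Theorem \ref{monotone}]
Each of the two conditions holds for $f\in C^{2n-1}(a,b)$ if and only if it holds for every $f_\varepsilon$, so we may assume that $f$ is smooth. The sum in (\ref{taylor}) is $O(\|B-A\|^2)$ as $B\to A$, so the derivative of $B\mapsto v^*f(B)v$ at $A$ in the direction $H$ is $\tr(YH)$. Since $H_n(a,b)$ is open and convex, $f$ is $n$-monotone if and only if all these derivatives are non-negative for $H\ge0$, that is, if and only if $Y\ge0$ for all $A$ and $v$.

With $r$ and $c$ as in the proof of Lemma \ref{hankel}, the Taylor coefficient of order $2n-1$ of $f|r|^2$ at $t$ is $c^*M(t)c$. If $M$ is positive everywhere, Lemma \ref{slope} therefore gives $w^*Yw\ge0$ for all $w$. Otherwise some $r$ satisfies $(f|r|^2)^{(2n-1)}<0$ on an open interval $J$. Choosing $A$, $v$ and $w$ as in the proof of Lemma \ref{sign}(b), we get $w^*Yw<0$.
\end{proof}

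\end{document}
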